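\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gl}{\tilde g}
\newcommand{\et}{\tilde\eta}
\begin{document}

\begin{center}
{\bf\LARGE Structure and Lifetime of the\\[4pt] Gluon-Gluino Bound State}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

{\bf Abstract:} Supersymmetry has long been used to equate the mass of
the gluon-gluino bound state $R^0$ with those of a scalar and a
pseudoscalar. I show that it also fixes much of their internal
structure. In supersymmetric gluodynamics, the eleven form factors of
the energy-momentum tensor and the gluino axial current in this
multiplet reduce to three, at every momentum transfer. The axial form
factor of the $R^0$ is exactly $-1/3$ of its momentum form factor. The
parton distributions of the three particles obey linear relations at
each $x$, and the $R^0$ transversity vanishes. In a two-parton
description these results force the ``glueball'' to be a gluino pair
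with probability at least $1/3$. They also turn the spectator-model
estimate of the $R^0$ lifetime, previously evaluated for trial gluon
distributions, into a bound valid for every allowed distribution.

\bigskip

Estimates for hadrons containing a light gluino normally start from
sQCD, the theory of gluons and massless gluinos without quarks.
Supersymmetry is exact there, and it places the spin-$\frac12$ bound
state $R^0$ in one multiplet with a scalar $G$ and a pseudoscalar $\et$.
Farrar~\cite{f1} used this degeneracy to estimate the $R^0$ and $\et$
masses from the quenched glueball mass. Her central conclusion, that the
$R^0$ generally lives longer than $5\times10^{-11}$~s, needed more than
masses. It came from a spectator model whose input is the gluon
distribution inside the $R^0$. That distribution was unknown, so three
trial shapes were used, each giving the gluon half of the momentum.
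Later estimates~\cite{f2,nus} also rely on trial distributions.
Experiment has since excluded a light gluino in nature~\cite{ktev,ks08},
but the $R^0$ multiplet remains a basic object of study in sQCD.
Effective Lagrangians~\cite{vy} and lattice simulations~\cite{lat} have
concentrated on its mass and mixing.

I will extend the supersymmetry argument from the mass of the $R^0$ to
its structure, building on three earlier ideas. Supersymmetry is known
to relate static moments within a multiplet, both
magnetic~\cite{fr,fp} and gravitational~\cite{glp}. K\"uhn and
Zakharov~\cite{kz} argued that the singlet axial charge of a
spin-$\frac12$ hadron is tied to the trace anomaly. Finally, the
twist-two operators of sQCD form supermultiplets, a fact that has been
used to relate their anomalous dimensions~\cite{bflk,bms}. The axial
charge found below is an exact instance of the K\"uhn-Zakharov idea, and
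that one number may be implicit in their work. To my knowledge the
following are new:
\begin{enumerate}
\item The complete set of relations among the energy-momentum and axial
form factors of $R^0$, $G$ and $\et$, at all momentum transfers.
\item A sum rule for the axial charges in a multiplet of any spin.
\item Relations among the parton distributions of $R^0$, $G$ and $\et$.
\item The resulting restrictions on two-parton wavefunctions.
\item A spectator-model bound on the $R^0$ lifetime which needs no trial
distribution.
\end{enumerate}
The first three are exact in sQCD, for any simple gauge group. The last
two hold within the two-parton model of ref.~\cite{f1}.

I make the standard assumptions that sQCD is a local relativistic theory
with unbroken supersymmetry and a mass gap, and that it has a stable
multiplet $(G,\et,R^0)$ of mass $M$. I work in a parity-conserving
vacuum. The gluino axial current
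$j^\mu=\frac12\bar\lambda^a\gamma^\mu\gamma_5\lambda^a$ is, up to sign,
the $R$-current.\footnote{Because of the anomaly, the $\overline{\rm MS}$
current depends on the scale $\mu$ at two loops. Throughout, $j^\mu$ is
the scale-independent current which belongs to the same multiplet as
$T^{\mu\nu}$. It differs from the $\overline{\rm MS}$ current by a factor
$1+O(\alpha_s(\mu))$. See ref.~\cite{yon} for a discussion of the
anomaly multiplet.} It is the lowest component of the Ferrara-Zumino
superfield~\cite{fz,kos}, which obeys
\begin{equation}
\bar D^{\dot\alpha}J_{\alpha\dot\alpha}=D_\alpha X,\qquad
\bar D_{\dot\alpha}X=0 .
\label{FZ}
\end{equation}
The $\theta\sigma^\nu\bar\theta$ component of $J_\mu$ is a fixed multiple
of $T_{\mu\nu}-\frac13 g_{\mu\nu}T^\rho{}_\rho$ plus derivatives of $j$.
Thus $J$ determines $T_{\mu\nu}$.

Let $P=(p+p')/2$, $\Delta=p'-p$ and $t=\Delta^2$, with metric $(+---)$
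and $\bar uu=2M$. Write
$\Pi^{\mu\nu}=\Delta^\mu\Delta^\nu-g^{\mu\nu}t$. Lorentz invariance,
parity, CPT and the conservation of $T^{\mu\nu}$ leave eleven real form
factors. For $S=G,\et$,
\begin{align}
\langle S|T^{\mu\nu}|S\rangle&=2P^\mu P^\nu A_S+\tfrac12\Pi^{\mu\nu}D_S,
\nonumber\\
\langle R^0|T^{\mu\nu}|R^0\rangle&=\bar u'\Big[A_R\,\gamma^{(\mu}P^{\nu)}
+B\,\frac{iP^{(\mu}\sigma^{\nu)\rho}\Delta_\rho}{2M}
+D_R\,\frac{\Pi^{\mu\nu}}{4M}\Big]u,\nonumber\\
\langle R^0|j^\mu|R^0\rangle&=\bar u'\Big[G_A\,\gamma^\mu
+G_P\,\frac{\Delta^\mu}{2M}\Big]\gamma_5u,\nonumber\\
\langle G|j^\mu|\et\rangle&=-i\,(2P^\mu V_++\Delta^\mu V_-).
\label{defs}
\end{align}
The diagonal matrix elements of $j^\mu$ in $G$ and $\et$ vanish by
parity. The main result is that for all $t\le0$, with a suitable sign
for $|\et\rangle$,
\begin{gather}
A_G=A_{\et}=A_R\equiv A,\qquad B=0,\qquad
G_A=-\tfrac13A,\qquad V_+=\tfrac23A,\label{main1}\\
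G_P=D_R=\tfrac12(D_G+D_{\et})+\tfrac13A,\qquad
V_-=\tfrac12(D_{\et}-D_G).\label{main2}
\end{gather}

The proof compares sQCD with a free theory. The supercharges commute with
momentum and map the multiplet into itself. Hence the $4\times4$ matrix
of an operator between momenta $p$ and $p'$ determines the matrices of
all its iterated commutators with the supercharges between the same
momenta. The rule for computing them depends only on the representation
of the supersymmetry algebra. That representation is also carried by a
free chiral superfield $\Phi$ with superpotential $\frac12M\Phi^2$. Call
its components $\phi=(\phi_1+i\phi_2)/\sqrt2$ and $\Psi$, a Majorana
field.\footnote{I choose the phase of the supercharge so that $\phi_1$ and
$\phi_2$ create the parity eigenstates, and let $\phi_1$ create $G$. The
opposite assignment gives the same relations with
$|\et\rangle\to-|\et\rangle$.} So if $j$ has the same matrix as some
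bilinear in these free fields, then $J$ has the same matrix as the
superfield built on that bilinear.

Two kinds of solution of eq.~(\ref{FZ}) are known in the free
theory~\cite{fz,kos}. The first is its own supercurrent, whose lowest
component is
\begin{equation}
j_0^\mu=-\tfrac16\bar\Psi\gamma^\mu\gamma_5\Psi-\tfrac23k^\mu,\qquad
k^\mu=i(\bar\phi\,\partial^\mu\phi-\phi\,\partial^\mu\bar\phi).
\end{equation}
Its energy-momentum tensor $T_0$ contains the improvement term
$-\frac13(\partial^\mu\partial^\nu-g^{\mu\nu}\Box)|\phi|^2$. It has
$A_G=A_{\et}=A_R=1$, $B=D_R=0$ and $D_G=D_{\et}=-\frac13$. The second
kind is built from any chiral superfield, with lowest component
$\xi$:\footnote{The relative normalization can be checked by shifting
$\phi\to\phi+v$ in $j_0$ and in the improvement term of $T_0$. This is
the case $\xi=v\phi$.}
\begin{equation}
\delta j^\mu=\tfrac43\,\partial^\mu\,{\rm Im}\,\xi,\qquad
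\delta T^{\mu\nu}=-\tfrac23(\partial^\mu\partial^\nu-g^{\mu\nu}\Box)\,
{\rm Re}\,\xi .
\label{imp}
\end{equation}
I take, with $c_1$ and $c_2$ real,
\begin{equation}
\xi=c_1\phi^2+c_2\Big[\bar\phi\phi+\frac1{4M}\bar\Psi(1+\gamma_5)\Psi\Big].
\end{equation}
The first term is the lowest component of $\Phi^2$. By the free equations
of motion, the bracket is the lowest component of a multiple of
$\bar D^2(\bar\Phi^2)$. Both superfields are chiral.

The form factors of the bilinear $a\,j_0+\delta j+\kappa\,k$ are
\begin{equation}
G_A=-\tfrac13a,\qquad G_P=\tfrac43c_2,\qquad
V_+=\tfrac23a-\kappa,\qquad V_-=-\tfrac43c_1 .
\label{match}
\end{equation}
At any fixed $t<0$ we can therefore choose $a,c_1,c_2,\kappa$ so that
this bilinear has exactly the same matrix as the sQCD current $j$.

It remains to impose eq.~(\ref{FZ}). Since the $D_\alpha$ anticommute, it
implies
\begin{equation}
D_{(\beta}\bar D^{\dot\alpha}J_{\alpha)\dot\alpha}=0 .
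\label{nec}
\end{equation}
The superfields built on $j_0$ and $\delta j$ satisfy this identically.
The one built on $k$ is
$K_{\alpha\dot\alpha}=i(\bar\Phi\,\partial_{\alpha\dot\alpha}\Phi
-\Phi\,\partial_{\alpha\dot\alpha}\bar\Phi)$. Use
$D_\beta\bar D^{\dot\alpha}\bar\Phi\propto
\partial_\beta{}^{\dot\alpha}\bar\Phi$, and omit the fermion bilinears,
which vanish between scalar states. The lowest component of
$D_\beta\bar D^{\dot\alpha}K_{\alpha\dot\alpha}$ is then a nonzero
multiple of
\begin{equation}
\partial_\beta{}^{\dot\alpha}\bar\phi\;\partial_{\alpha\dot\alpha}\phi
-\phi\;\partial_{\alpha\dot\alpha}\partial_\beta{}^{\dot\alpha}\bar\phi .
\end{equation}
The second term is proportional to $\epsilon_{\alpha\beta}$ and drops
out of eq.~(\ref{nec}). The symmetric part of the first is proportional
to $(\sigma^{\mu\nu})_{\alpha\beta}\,\partial_\mu\phi_1\partial_\nu\phi_2$,
whose $G$--$\et$ matrix element is
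$(\sigma^{\mu\nu})_{\alpha\beta}\,p'_\mu p_\nu$. This is the self-dual
part of the real bivector $p'\wedge p$, so it is nonzero for $p'\neq p$.
Thus $\kappa=0$.

The matrix of $T^{\mu\nu}$ is now that of $aT_0+\delta T$. From
eq.~(\ref{imp}),
\begin{equation}
A_G=A_{\et}=A_R=a,\quad B=0,\quad D_R=\tfrac43c_2,\quad
D_{G,\et}=-\tfrac13a+\tfrac43(c_2\pm c_1).
\end{equation}
Together with eq.~(\ref{match}) this proves eqs.~(\ref{main1}) and
(\ref{main2}) for $t<0$. The mass gap makes the form factors continuous
at $t=0$, so the relations hold there too. The list is complete: every
choice of $a,c_1,c_2$ solves eq.~(\ref{FZ}), so that equation implies no
further relation among these form factors at fixed $t$.\footnote{As a
check, the $F$-component of $X$ is proportional to
$\frac23T^\mu{}_\mu\pm i\partial\cdot j$. Between $R^0$ states the
$F$-component of a chiral superfield has a single chirality.
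Eqs.~(\ref{defs})--(\ref{main2}) indeed give
$\frac23(MA-3tD_R/4M)\,\bar u'(1\pm\gamma_5)u$.}

Since $A(0)=1$, the gluino helicity in an $R^0$ of positive helicity
(the number of gluinos with positive helicity minus the number with
negative helicity) is
\begin{equation}
\Delta\Sigma=G_A(0)=-\tfrac13 .
\label{spin}
\end{equation}
Moreover $G_A(t)$ has the same shape as $A(t)$, so gluino helicity and
momentum have the same radius. The identity $B(t)=0$ is a gravitational
counterpart of the vanishing anomalous magnetic moment of
ref.~\cite{fr}. Gravitational form factors of a glueball have recently
been computed on the lattice in pure Yang-Mills theory~\cite{abb}. A
similar calculation in sQCD could test $|V_+/G_A|=2$ and the constancy
of $G_A/A$ without renormalizing either operator.

Eq.~(\ref{spin}) extends to any stable multiplet. At rest the
supercharges are two fermionic oscillators $q_\alpha$. A multiplet of
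superspin $Y$ is the product of their Fock space with a spin-$Y$
representation. Its total spin is $\vec Y+\vec C$, where
$\vec C=\frac12q^\dagger\vec\sigma q$. Let $\vec O$ be the forward matrix
of $\vec j/2M$. The double commutators
$\{q_\alpha,[q^\dagger_\beta,\vec O]\}$ are fixed by the forward matrix
of $T^{\mu\nu}$, which is $2p^\mu p^\nu$ times the identity. They are
therefore the same numbers for every $Y$.

For $Y=0$ we have just found $\vec O=-\frac23\vec C$. Hence for any $Y$
the operator $\vec O+\frac23\vec C$ has vanishing double commutators.
When normal ordered it contains no monomial with both $q$ and
$q^\dagger$. Being bosonic, it is a combination of $1$, $q_1q_2$ and
$q_1^\dagger q_2^\dagger$. These are rotational scalars, so their
coefficients are proportional to $\vec Y$. Write the expectation value
of $\vec O$ in a particle of spin $J$ as $g_J\vec J$, and let $g_Y$ be
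the average over the two particles of spin $Y$. Projecting $\vec C$ on
$\vec J$ gives $\pm\vec J/(2Y+1)$ for $J=Y\pm\frac12$, so
\begin{equation}
g_{Y\pm1/2}=g_Y\mp\frac{g_Y+\frac23}{2Y+1}.
\label{anyspin}
\end{equation}
This has the form of the magnetic sum rule of ref.~\cite{fp}, with
$-\frac23$ in place of $g=2$.

Consider next the parton distributions. One supercharge $Q$ and its
adjoint preserve the light-cone gauge and act linearly on the
partons~\cite{bflk,bms}. Let $b_\pm$ and $d_\pm$ annihilate gluons and
gluinos of helicity sign $\pm$ and momentum fraction $x$. With color and
transverse momentum summed, and with $\{Q,Q^\dagger\}=1$,
\begin{equation}
Q=\int dx\,\big(Q_+(x)+Q_-(x)\big),\qquad
Q_+=\sqrt x\;b_+^\dagger d_+,\qquad Q_-=\sqrt x\;d_-^\dagger b_- .
\end{equation}
Define the densities $g_\pm=b_\pm^\dagger b_\pm$,
$\gl_\pm=d_\pm^\dagger d_\pm$ and $n_\pm=g_\pm+\gl_\pm$. The canonical
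commutation relations give
\begin{equation}
[Q,\gl_\pm]=\pm Q_\pm,\qquad \{Q^\dagger,Q_\pm\}=x\,n_\pm,\qquad
[Q,n_\pm]=0 .
\label{alg}
\end{equation}
These identities survive renormalization in a suitable
scheme.\footnote{The appropriate moments of $\gl_+\pm\gl_-$ are local
gauge-invariant operators. Renormalize them in any way, with $j^\mu$ as
the spin-one operator. The double commutator in eq.~(\ref{alg}) maps the
gluino operator of spin $s$ to a finite twist-two operator of spin
$s+1$, which we take as the definition of the corresponding moment of
$n_+\mp n_-$. Since $Q$ is an exact symmetry, eq.~(\ref{alg}) then holds
in forward matrix elements. This scheme differs from $\overline{\rm MS}$
by perturbative matching coefficients.}

The hadrons form doublets $|h\rangle$, $|h'\rangle=Q|h\rangle$, with
$Q^\dagger|h\rangle=0$. The last identity in eq.~(\ref{alg}) shows that
$n_\pm$ is the same in $h$ and $h'$. The first two give
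\begin{equation}
\gl_\pm^{\,h}-\gl_\pm^{\,h'}=\langle h'|[Q,\gl_\pm]|h\rangle
=\pm\langle h|\{Q^\dagger,Q_\pm\}|h\rangle=\pm x\,n_\pm .
\label{doublet}
\end{equation}
This can be checked against the one-loop splitting
functions.\footnote{Take $h$ and $h'$ to be a gluino and a gluon of
positive helicity. Up to a common factor, $h$ yields
$\gl_+=(1+x^2)/(1-x)$ and $g_+=1/x$, while $h'$ yields $\gl_+=x^2$ and
$g_+=(1+x^4)/[x(1-x)]$. Both have $n_+=(1+x^3)/[x(1-x)]$, and the two
values of $\gl_+$ differ by $xn_+$.}

In our multiplet the doublets are $|R_\uparrow\rangle=Q|S\rangle$ and
$|\bar S\rangle=Q|R_\downarrow\rangle$, where $S$ and $\bar S$ have spin
zero. Reflection in a plane containing the direction of motion exchanges
$Q$ with $Q^\dagger$, and hence $S$ with $\bar S$. Its eigenstates $G$
and $\et$ are $(S\pm\bar S)/\sqrt2$, up to phases. The operator $n_\pm$
does not connect $S$ to $\bar S$, because
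$\langle R_\downarrow|Q^\dagger n_\pm|S\rangle
=\langle R_\downarrow|n_\pm Q^\dagger|S\rangle=0$. Write
$\gl=\gl_++\gl_-$ and $\Delta\gl=\gl_+-\gl_-$, and likewise for $g$, with
$R$ standing for $R_\uparrow$. Then at every $x$
\begin{align}
g^R+\gl^R&=g^G+\gl^G=g^{\et}+\gl^{\et},\label{pdf1}\\
\gl^R&=\tfrac12(\gl^G+\gl^{\et})-x\,(\Delta g^R+\Delta\gl^R),\label{pdf2}\\
\Delta\gl^R&=\Delta\gl^S-x\,(g^R+\gl^R).\label{pdf3}
\end{align}
The unpolarized distributions of the multiplet therefore determine the
total helicity distribution of the $R^0$. The integral of
eq.~(\ref{pdf3}) reads $-\frac13=\frac23-1$, in agreement with
eq.~(\ref{main1}).

The transversity operator $d_+^\dagger d_-$ commutes with $Q^\dagger$.
Since $|R_\downarrow\rangle=Q^\dagger|\bar S\rangle$ and
$\langle R_\uparrow|Q^\dagger=0$,
\begin{equation}
h_1(x)\equiv\langle R_\uparrow|d_+^\dagger d_-|R_\downarrow\rangle=0
\label{h1}
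\end{equation}
for all $x$. For a nonrelativistic $S$-wave state, transversity equals
helicity. Eqs.~(\ref{spin}) and (\ref{h1}) show that the $R^0$ is not
such a state.

Suppose now, as the spectator model does, that the $R^0$ consists of one
gluon, with fraction $x$, and one gluino. Require this description to
respect $Q|R_\uparrow\rangle=0$ and eq.~(\ref{spin}). The charge $Q$
turns $\gl_+$ into $g_+$ and $g_-$ into $\gl_-$, and it annihilates $g_+$
and $\gl_-$. It maps the $g_-\gl_+$ component to a nonzero combination
of $\gl_-\gl_+$ and $g_-g_+$ which nothing else can cancel, so that
component is absent. The only remaining component with a gluino of
positive helicity is $g_+\gl_+$. If its probability is $w$,
eq.~(\ref{spin}) says $w-(1-w)=-\frac13$, so
\begin{equation}
w=\tfrac13 .
\end{equation}
This component has orbital angular momentum $L_z=-1$. Let
$\psi(x,k_\perp)$ be its wavefunction. The charge $Q$ maps it to a state
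of two identical gluons with amplitude $\sqrt{1-x}\,\psi$. That state
vanishes only if the amplitude is odd under
$(x,k_\perp)\to(1-x,-k_\perp)$. The gluon distribution of this component
thus has the form
\begin{equation}
2x\,s(x),\qquad s(x)=s(1-x)\ge0,\qquad \int_0^1 s\,dx=\tfrac13 .
\label{s}
\end{equation}

Applying $Q^\dagger$, which preserves the norm of each of the three
components, we see that $S$ is $\gl_+\gl_+$ with probability $\frac13$
and is never $\gl_-\gl_-$. The mirror statement holds for $\bar S$. Each
of $G$ and $\et$ is therefore a pair of gluinos of equal helicity with
probability exactly $\frac13$. The familiar picture in which $G$ is two
gluons and $\et$ is two gluinos is incompatible with the supersymmetry
of sQCD.

We can now bound the lifetime. Let $z=m_{\tilde\gamma}/M$, and let $F(x)$
be the gluon distribution, normalized to one. The model of
ref.~\cite{f1} gives the rate for $R^0\to\tilde\gamma+$hadrons as
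\begin{equation}
\Gamma=\Gamma_*\int_0^{1-z^2}dx\,F(x)\,(1-x)^{5/2}
f\Big(\frac z{\sqrt{1-x}}\Big),\qquad
\Gamma_*=\frac{5\,\alpha\alpha_sM^5}{432\pi M_{sq}^4},
\label{rate}
\end{equation}
where $f$ is the phase-space function for free gluino decay~\cite{hk}:
\begin{align}
f(y)&=1+2y-8y^2+18y^3-18y^5+8y^6-2y^7-y^8+24y^3(1-y+y^2)\ln y\nonumber\\
&=6\int_{y^2}^1du\;\frac{(u-y^2)^2(1-u)^2(2u+y)}{u^2}.
\end{align}
The second form is verified by expanding the integrand in powers of $u$.
It shows that $f(y)/y$ is decreasing, since both its integrand and its
range decrease with $y$. It also shows that $f$ itself decreases for
$y\ge\frac18$, since the $y$-derivative of the integrand has the sign of
$u(1-8y)-5y^2$. The first property gives
$f(z/\sqrt{1-x})\le f(z)/\sqrt{1-x}$, and hence
\begin{equation}
\Gamma\le\Gamma_*f(z)\int_0^1dx\,F(x)(1-x)^2 .
\label{moment}
\end{equation}
By the symmetry of $s$, the component in eq.~(\ref{s}) contributes
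$\int x(1-x)s\,dx\le\frac1{12}$ to this integral. The rest of the
wavefunction contributes at most $\frac23$. If we add the assumption of
ref.~\cite{f1} that $\langle x\rangle=\frac12$, the integral is at most
$\langle1-x\rangle=\frac12$. Thus
\begin{equation}
\Gamma\le\tfrac34\,\Gamma_*f(z)\quad\hbox{in general},\qquad
\Gamma\le\tfrac12\,\Gamma_*f(z)\quad\hbox{if }\langle x\rangle=\tfrac12 .
\label{bound}
\end{equation}
The second bound is optimal. It is approached when half of $F$ lies near
$x=0$ and half near $x=1$, which eq.~(\ref{s}) allows. The shape
$6x(1-x)$, treated as the extreme case in refs.~\cite{f1,f2}, gives at
most $0.3\,\Gamma_*f(z)$ by eq.~(\ref{moment}), so it is not extremal.

For numerical values take $M=1.5$~GeV and $M_{sq}=150$~GeV as in
ref.~\cite{f1}, $\alpha_s=0.117$ as in ref.~\cite{f2}, and
$\alpha=1/137$. Then $1/\Gamma_*=1.39\times10^{-11}$~s. The range
favored in ref.~\cite{f1} is $M/m_{\tilde\gamma}\le2.2$, where
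$f(z)\le f(1/2.2)=0.322$. Throughout that range
\begin{equation}
\tau(R^0)\ge5.7\times10^{-11}\,{\rm s}\;
\Big(\frac{M_{sq}}{150\ {\rm GeV}}\Big)^4
\Big(\frac{1.5\ {\rm GeV}}{M}\Big)^5\,\frac{0.117}{\alpha_s},
\label{tau}
\end{equation}
and the coefficient becomes $8.6\times10^{-11}$~s if
$\langle x\rangle=\frac12$. I stress that eq.~(\ref{rate}) is itself a
model. Eq.~(\ref{tau}) removes its dependence on the gluon distribution,
but it is not a bound derived from QCD, and it does not reopen the light
gluino window. Nor have I computed the corrections to the exact sQCD
results from quark loops or a gluino mass.

To summarize, the symmetry which makes $R^0$, $G$ and $\et$ degenerate
also constrains their constituents:
\begin{itemize}
\item Their eleven energy-momentum and axial form factors are fixed by
$A$, $D_G$ and $D_{\et}$, through eqs.~(\ref{main1}) and (\ref{main2}).
In particular $B(t)=0$ and $G_A(t)=-A(t)/3$.
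\item Gluino helicity supplies exactly $-\frac13$ of the $R^0$ spin.
Eq.~(\ref{anyspin}) is the corresponding sum rule for a multiplet of any
spin.
\item The parton distributions obey eqs.~(\ref{pdf1})--(\ref{pdf3}), and
the $R^0$ transversity vanishes identically.
\item In a two-parton description, one third of the $R^0$ has
$L_z=-1$, and neither $G$ nor $\et$ can be pure glue.
\item Within the spectator model, and for the parameters above, the
$R^0$ lifetime exceeds $5\times10^{-11}$~s for every gluon distribution
allowed by supersymmetry. No assumption about the gluon's share of the
momentum is needed.
\end{itemize}

\end{document}
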